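# Risk measure estimation for GARCH time series at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately an extreme quantile $x_p$ of a stationary GARCH process of arbitrary order can be estimated from $n$ observations when the innovation distribution is unknown. Our estimator runs the fitted recursion on randomly permuted residuals. It needs no threshold, no bias correction and no second order condition. Let $\kappa$ and $\nu$ be the tail indices of the process and of the innovations. If $\nu>2\kappa$, the relative error is asymptotically normal and of order $n^{-1/2}\log(1/p)$, which is negligible compared with that of the usual estimators based on $k=o(n)$ order statistics. The estimator is then locally asymptotically minimax as soon as the GARCH coefficients are fitted efficiently. If $\kappa<\nu<2\kappa$, the optimal order is $n^{\kappa/\nu-1}\log(1/p)$. In both cases, consistent extrapolation is possible exactly when the stated order tends to zero. We also treat the extreme value index.

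## 1. INTRODUCTION

The Value-at-Risk and the return level are quantiles $x_p$ of a marginal distribution, defined by $\mathbb P(X_0>x_p)=p$. They are needed for values of $p$ so small that few or no observations exceed $x_p$. Extreme value theory handles this by extrapolating from the $k$ largest observations. For $\beta$-mixing series this approach was justified by Drees (2003), and bias-corrected versions were proposed by de Haan et al. (2016) and by Chavez-Demoulin and Guillou (2017). These estimators rely on a second order condition and on a choice of $k=o(n)$, and their relative error is of order $k^{-1/2}\log\{k/(np)\}$.

GARCH processes are a leading example for this theory. In both applications of Chavez-Demoulin and Guillou (2017), the series under study is described by a GARCH model. This raises three questions. How accurately can $x_p$ be estimated in that model if the innovation law is unknown? Which estimator achieves this accuracy? How far beyond the sample can one extrapolate? We answer all three.

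We observe $X_1,\dots,X_n$ from the strictly stationary, non-anticipative solution of
$$X_t=\sigma_t\varepsilon_t,\qquad \sigma_t^2=\alpha_0+\sum_{i=1}^{q_1}\alpha_iX_{t-i}^2+\sum_{j=1}^{q_2}\beta_j\sigma_{t-j}^2, \tag{1}$$
where $q_1\ge1$, $q_2\geq 0$, and all coefficients are positive. We write $\theta$ for the vector of their logarithms. The $\varepsilon_t$ are i.i.d. with unknown law $G$ and density $f$, and $\varepsilon$ denotes a generic copy. Their mean and variance are not restricted.

**Innovation condition $(C_G)$.** *The density $f$ is positive and locally absolutely continuous, and $f(v)\le M(1+|v|)^{-1-\nu}$ for some $M,\nu>0$. The score $\psi(v)=-1-vf'(v)/f(v)$ satisfies $I:=\mathbb E\psi(\varepsilon)^2<\infty$.*

**Tail condition $(C_T)$.** *As $x\to\infty$, $x^\kappa\,\mathbb P(\sigma_0>x)$ has a positive finite limit, where $0<\kappa<\nu$ and $\nu\ne2\kappa$.*

The tail relation is the conclusion of Kesten's (1973) theorem. It holds in particular for Gaussian and Student innovations (Basrak et al., 2002). By Breiman's lemma, $\mathbb P(X_0>x)\sim\mathbb E(\varepsilon_+^\kappa)\,\mathbb P(\sigma_0>x)$, so the extreme value index is $\gamma=1/\kappa$.

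**Condition $(C_\theta)$.** *An estimator $\widehat\theta$ with $\widehat\theta-\theta=O_{\mathbb P}(n^{-1/2})$ is available.*

Under the usual identifiability conditions one may take the Gaussian quasi-maximum likelihood estimator (QMLE) if $\mathbb E\varepsilon^2=1$ and $\mathbb E\varepsilon^4<\infty$ (Francq and Zakoïan, 2004). For heavier tails, see Berkes and Horváth (2004). Throughout the paper,
$$\ell=\log(1/p),\qquad r_n=\max\big(n^{-1/2},\,n^{\kappa/\nu-1}\big).$$
We show that $r_n\ell$ is the optimal order of the relative error.

The closest earlier results concern either $\gamma$ alone or the centre of the distribution. For GARCH(1,1), $\kappa$ solves a scalar moment equation, and Berkes et al. (2003) estimated it at rate $\sqrt n$. Iglesias and Linton (2009) and Francq and Zakoïan (2024) extended this idea to other volatility specifications. For higher orders, Laurini et al. (2022) compute $\kappa$ numerically when the model is known. An estimate of $\kappa$ is not enough for $x_p$, since extrapolation from an order statistic retains the error of that statistic and the bias of the Pareto approximation.

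Simulating a fitted model from its residuals is the filtered historical simulation of Barone-Adesi et al. (1999). The idea of analysing such estimators as $U$-statistics of growing order is due to Schick and Wefelmeyer (2004), who estimate a fixed expectation under the stationary law of a linear process. Truquet (2019) estimates the marginal density of GARCH-type processes at rate $\sqrt n$. Our problem requires *relative* accuracy for probabilities almost as small as $e^{-\sqrt n}$. To our knowledge, neither the rate $r_n\ell$ nor any matching lower bound was available for extreme quantiles, even for GARCH(1,1).

Section 2 describes the estimators and states the results. Section 3 gives examples, and Section 4 concludes. The proofs are in the appendix.

## 2. DESCRIPTION OF OUR METHODOLOGY

For a parameter value $\vartheta$, let $\widetilde\sigma_t(\vartheta)$ be computed from the data by (1), with zero pre-sample values. The residuals are $\varepsilon_t(\vartheta)=X_t/\widetilde\sigma_t(\vartheta)$. We put $\widehat\varepsilon_t=\varepsilon_t(\widehat\theta)$ and denote their empirical distribution by $\widehat G$. Let $\sigma_t(\vartheta)$ be the same filter computed from the infinite past, and set
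$$D_t=\nabla\log\sigma_t(\theta),\qquad J=\mathbb E D_0D_0^\top.$$

### 2.1 Estimation of the extreme value index

Let $d=\max(q_1,q_2)$, and set missing coefficients equal to zero. For $v\in\mathbb R$ define the $d\times d$ matrix $A_\vartheta(v)$ by
$$(A_\vartheta(v)y)_i=(\alpha_iv^2+\beta_i)y_1+y_{i+1},\qquad y_{d+1}=0,$$
where the coefficients are those given by $\vartheta$. For i.i.d. variables $\xi_0,\xi_1,\dots$ with law $\Gamma$, put
$$\Pi_m=A_\vartheta(\xi_1)\cdots A_\vartheta(\xi_m),\qquad \lambda(s,\vartheta,\Gamma)=\lim_{m\to\infty}\big(\mathbb E\|\Pi_m\|^s\big)^{1/m}.$$
Here $\|\cdot\|$ for matrices and $|\cdot|$ for vectors denote the sum of the absolute values of the entries. With $s_0=\kappa/2$ we have $\lambda(s_0,\theta,G)=1$. This suggests
$$\widehat\gamma=\frac1{2\widehat s},\qquad \widehat s=\sup\{s>0:\lambda(s,\widehat\theta,\widehat G)<1\},$$
with an arbitrary value if $\widehat s\notin(0,\infty)$.

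Proposition 1 below shows that $\lambda$ has partial derivatives $\zeta=\partial_s\lambda>0$ and $\dot\lambda=\nabla_\vartheta\lambda$ at $(s_0,\theta,G)$. It also provides unique probability measures $\mu,\mu^*$ on the unit simplex $\Delta\subset\mathbb R^d_+$ such that
$$\int\mathbb E\Phi(A_\theta(\varepsilon)y)\,\mu(dy)=\int\Phi\,d\mu,\qquad \int\mathbb E\Phi(A_\theta(\varepsilon)^\top w)\,\mu^*(dw)=\int\Phi\,d\mu^* \tag{2}$$
for all continuous $\Phi$ on $\mathbb R^d_+$ that are homogeneous of degree $s_0$. Define
$$a(v)=\frac{\iint (w\cdot A_\theta(v)y)^{s_0}\,\mu^*(dw)\mu(dy)}{\iint (w\cdot y)^{s_0}\,\mu^*(dw)\mu(dy)},\qquad \varphi=\frac{2\gamma^2}{\zeta}(a-1),\qquad\dot\gamma=\frac{2\gamma^2}{\zeta}\dot\lambda .$$
Note that $\mathbb E\varphi(\varepsilon)=0$. Finally, let
$$b=\dot\gamma-\mathbb E[\varepsilon\varphi'(\varepsilon)]\,\mathbb ED_0,\qquad \Lambda_n=\frac1n\sum_{t=1}^n\varphi(\varepsilon_t)+b\cdot(\widehat\theta-\theta).$$

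**Theorem 1.** *Under $(C_G)$, $(C_T)$ and $(C_\theta)$, we have $\Lambda_n=O_{\mathbb P}(r_n)$ and $\widehat\gamma-\gamma=\Lambda_n+o_{\mathbb P}(r_n)$.*

### 2.2 Estimation of an extreme quantile

A very large value of a GARCH process is typically built up by a long run of moderately large innovations. The residuals therefore carry information on levels far above the sample maximum.

For a permutation $\pi$ of $\{1,\dots,n\}$, run (1) from zero pre-sample values, with parameter $\widehat\theta$ and innovations $\widehat\varepsilon_{\pi(1)},\dots,\widehat\varepsilon_{\pi(n)}$. Let $X_n^\pi$ be the last value obtained. Our estimator is
$$\widehat x_p=\inf\{x>0:\widehat S(x)\le p\},\qquad \widehat S(x)=\frac1{n!}\sum_\pi\mathbf 1\{X_n^\pi>x\}.$$

**Condition $(C_p)$.** *The level $p=p_n$ satisfies $p\le n^{-a_0}$ for some $a_0>0$, and $r_n\ell\to0$.*

**Theorem 2.** *Assume $(C_G)$, $(C_T)$, $(C_\theta)$ and $(C_p)$. Then*
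$$\frac{\widehat x_p}{x_p}-1=O_{\mathbb P}(r_n\ell).$$
*If $\nu>2\kappa$, then moreover*
$$\frac1\ell\Big(\frac{\widehat x_p}{x_p}-1\Big)=\Lambda_n+o_{\mathbb P}(n^{-1/2}).$$

To obtain a limit law we need an expansion of $\widehat\theta$.

**Condition $(C_E)$.** *We have $\nu>2\kappa$, the matrix $J$ is invertible, and for some centred $\chi\in L^2(G)$,*
$$b\cdot(\widehat\theta-\theta)=\frac1n\sum_{t=1}^n b^\top J^{-1}D_t\,\chi(\varepsilon_t)+o_{\mathbb P}(n^{-1/2}).$$

For the Gaussian QMLE, $\chi(v)=(v^2-1)/2$. The choice $\chi=\psi/I$ corresponds to efficient estimation. It is achieved by maximum likelihood (Berkes and Horváth, 2004) and, when $f$ is unknown, by adaptive estimators such as those of Drost and Klaassen (1997), under the conditions of those papers.

**Corollary 1.** *Under the assumptions of Theorem 2 and $(C_E)$,*
$$\frac{\sqrt n}{\log(1/p)}\Big(\frac{\widehat x_p}{x_p}-1\Big)\stackrel d\longrightarrow\mathcal N(0,\mathcal{AV}(\chi)),\qquad \mathcal{AV}(\chi)=\mathbb E\varphi(\varepsilon)^2+b^\top J^{-1}b\;\mathbb E\chi(\varepsilon)^2 .$$
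*The same limit holds for $\sqrt n(\widehat\gamma-\gamma)$.*

**Some remarks.**

- Condition $(C_p)$ covers every level $p$ allowed in Theorem 3 of Chavez-Demoulin and Guillou (2017). When $\nu>2\kappa$, it permits $p$ as small as $e^{-o(\sqrt n)}$.
- When $\nu>2\kappa$, the ratio of our rate to $k^{-1/2}\log\{k/(np)\}$ is
$$\sqrt{\frac kn}\,\Big\{1+\frac{\log(n/k)}{\log(k/(np))}\Big\}.$$
This tends to zero whenever $k/n\to0$ and $k/(np)\to\infty$. The estimators based on order statistics thus have asymptotic relative efficiency zero, whatever the choice of $k$ and the bias correction.
- No rate of convergence is needed in $(C_T)$, because $\widehat S$ estimates the tail itself and not its Pareto approximation.

### 2.3 Optimality

Suppose that $\nu>2\kappa$ and that $J$ is invertible. Put
$$h=J^{-1}b/I,\qquad \mathcal{AV}^*=\mathbb E\varphi(\varepsilon)^2+b^\top J^{-1}b/I .$$
Let $\mathcal G$ be the set of centred smooth functions that are constant outside a compact set. For $g\in\mathcal G$ and $\omega\in\mathbb R$, consider the stationary model with parameter $\theta+\omega h/\sqrt n$ and density $(1+\omega g/\sqrt n)f$. Write $\mathbb E_{\omega,g}$ for its expectation and $x_p^{\omega,g}$ for its quantile.

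For any $\nu>\kappa$, we call *contiguous alternative* a sequence of stationary models $(\theta,f_n)$ with $f/2\le f_n\le2f$, under which the law of $(X_1,\dots,X_n)$ is contiguous to the true one. Its quantile is denoted by $x_p^{(n)}$.

**Theorem 3.** *Assume $(C_G)$ and $(C_T)$. If $\nu<2\kappa$, assume also that $f(v)\ge cv^{-1-\nu}$ for $v\ge1$ and some $c>0$.*

*(a) Let $\nu>2\kappa$, let $J$ be invertible and let $(C_p)$ hold. For all positive estimators $T_n$ and every bounded, continuous, non-decreasing loss $\mathcal L\ge 0$,*
$$\sup_{g\in\mathcal G}\ \sup_{\Omega\subset\mathbb R\text{ finite}}\ \liminf_{n\to\infty}\ \max_{\omega\in\Omega}\ \mathbb E_{\omega,g}\,\mathcal L\Big(\frac{\sqrt n}\ell\Big|\log\frac{T_n}{x_p^{\omega,g}}\Big|\Big)\ \ge\ \mathbb E\,\mathcal L\big(|\mathcal N(0,\mathcal{AV}^*)|\big).$$
*Equality holds for $T_n=\widehat x_p$ if $(C_\theta)$ and $(C_E)$ hold with $\chi=\psi/I$.*

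*(b) Let $\nu<2\kappa$, let $np=O(1)$ and let $(C_p)$ hold. There is a contiguous alternative with $\log(x_p/x_p^{(n)})\asymp r_n\ell$.*

*(c) If $\liminf r_n\ell>0$, there is a contiguous alternative with $x_p^{(n)}\le x_p/2$ for large $n$.*

In case (b), contiguity implies that no estimator has relative error $o_{\mathbb P}(r_n\ell)$ under both the true model and the alternative, whereas $\widehat x_p$ has error $O_{\mathbb P}(r_n\ell)$ under both. Part (c) locates the limit of extrapolation.

**Corollary 2.** *Assume $(C_\theta)$ and the standing assumptions of Theorem 3, and let $p\le n^{-a_0}$. If $r_n\log(1/p)\to0$, then $\widehat x_p/x_p\to1$ in probability. If $\liminf r_n\log(1/p)>0$, no estimator is ratio-consistent under the true model and all its contiguous alternatives.*

## 3. EXAMPLES

### 3.1 GARCH(1,1) model

Here $d=1$ and $A(v)=\alpha_1v^2+\beta_1$, so that
$$a(v)=A(v)^{\kappa/2},\qquad \zeta=\mathbb E[a(\varepsilon)\log A(\varepsilon)],\qquad \dot\lambda=\frac\kappa2\,\mathbb E\big[A(\varepsilon)^{\kappa/2-1}(0,\alpha_1\varepsilon^2,\beta_1)^\top\big].$$
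In this case $\widehat\gamma$ is the reciprocal of the usual moment-exponent estimator. Theorem 1 carries the result of Berkes et al. (2003) to arbitrary orders and to innovations with fewer than $2\kappa$ moments.

### 3.2 Gaussian and Student innovations

For Gaussian innovations, $\nu$ can be taken arbitrarily large, $I=2$ and $\psi(v)/I=(v^2-1)/2$. Combined with the Gaussian QMLE, $\widehat x_p$ attains the semiparametric bound for every identifiable stationary model.

For Student innovations, $\nu$ is the number of degrees of freedom and the lower bound on $f$ in Theorem 3 holds. The slower regime occurs in practice. For their S&P 500 model, Chavez-Demoulin and Guillou (2017) report $\nu=5.99$ and $\gamma\approx0.27$. These values give $\nu<2\kappa$ and $r_n\approx n^{-0.38}$.

## 4. CONCLUSION

For GARCH processes with unknown innovation law, we have found the optimal rate for extreme quantiles, the optimal constant when $\nu>2\kappa$, and the exact range of consistent extrapolation. The rate and the range are attained by an estimator without tuning parameters.

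The gain depends on the model being correct. The estimators based on order statistics remain valid for much wider classes, and Drees (2008) shows that model-based tail estimators can be fragile. Our results are asymptotic and concern the exact average $\widehat S$. For very small $p$, evaluating it requires rare-event simulation, which we have not studied. The limit law of $\widehat x_p$ for $\nu\le2\kappa$ also remains open.

## APPENDIX: PROOFS OF THE RESULTS

The constants $C,c>0$ and $\rho\in(0,1)$ may change from line to line. Unless otherwise stated, the $\xi_j$ have law $G$. Let $\iota$ be the first basis vector of $\mathbb R^d$. The model can be written as
$$Y_{t+1}=A_\theta(\varepsilon_t)Y_t+\alpha_0\iota,\qquad \sigma_t^2=\iota\cdot Y_t.$$
Put $Z_m=(\Pi_m)_{11}$ and $V_L(\vartheta)=\alpha_0\sum_{m=0}^LZ_m$. The stationary $X_0$ is distributed as $\xi_0\sqrt{V_\infty(\theta)}$, and $\sum_j\beta_j<1$ (Bougerol and Picard, 1992). The recursion started from zero gives $\xi_0\sqrt{V_{n-1}}$ after $n$ steps, with the innovations numbered backwards. We use repeatedly the following property.

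**(P)** *The quantity $\xi_0^2V_L$ is a polynomial with non-negative coefficients in the GARCH coefficients and the $\xi_j^2$. It has total degree at most $L+1$ in the former, and degree one in each $\xi_j^2$.*

Fix $\bar\kappa\in(\kappa,\nu)$. We consider triples $z=(s,\vartheta,\Gamma)$ with $0<2s<\bar\kappa$, $\Gamma(\{0\})=0$ and $\int|v|^{\bar\kappa}d\Gamma<\infty$. Convergence of triples means convergence of $s$ and $\vartheta$, and weak convergence of $\Gamma$ with bounded moments of order $\bar\kappa$. Let $z_0=(s_0,\theta,G)$.

Parts (i) and (ii) of the first proposition belong to the standard theory of products of non-negative matrices (Kesten, 1973; Buraczewski et al., 2014). We prove them in the form we need.

**Proposition 1.** *(i) For each $z$ there are probability measures $\mu_z,\mu_z^*$ on $\Delta$ satisfying (2) for $(s,\vartheta,\Gamma)$, with the right-hand sides multiplied by $\lambda(z)$. There is $c_z>0$, continuous in $z$, such that for any such measures*
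$$\int(\min_iy_i)^s\,d\mu_z\ge c_z,\quad \int(\min_iw_i)^s\,d\mu^*_z\ge c_z,\quad c_z\mathbb E\|\Pi_m\|^s\le\lambda(z)^m\le\mathbb E\|\Pi_m\|^s. \tag{A.1}$$

*(ii) We have $\lambda(s,\theta,G)<1$ for $s<s_0$ and $\lambda(z_0)=1$. At $z_0$ the two measures are unique.*

*(iii) Let $a_z$ be defined as $a$, with $(s,\vartheta,\mu_z^*)$ in place of $(s_0,\theta,\mu^*)$. As $z\to z_0$, $\mu_z^*\to\mu^*$ weakly and*
$$\lambda(z)-1=\int a_z\,d(\Gamma-G)+\dot\lambda\cdot(\vartheta-\theta)+\zeta(s-s_0)+o(|\vartheta-\theta|+|s-s_0|), \tag{A.2}$$
*where $\zeta>0$.*

**Proof of Proposition 1.** (i) For $v\ne0$, $A_\vartheta(v)$ has no zero row or column, and a product of $d$ such matrices has positive entries. Let $\pi_*$ be the smallest entry of $\Pi_d$, and put $c_z=\mathbb E\pi_*^s/(\mathbb E\|\Pi_1\|^s)^d$.

The left-hand side of (2) defines a weakly continuous map on measures. After normalisation it has a fixed point by the Schauder–Tychonoff theorem, with some eigenvalue $\lambda'\in(0,\mathbb E\|\Pi_1\|^s]$. Iterating $d$ times with $\Phi(y)=(\min_i y_i)^s$ gives the first inequality in (A.1). Iterating $m$ times with $\Phi(y)=|y|^s$, and using $\|\Pi\|\min_i y_i\le|\Pi y|\le\|\Pi\|$ on $\Delta$, gives the last two with $\lambda'$ in place of $\lambda(z)$. Hence $\lambda'=\lambda(z)$. The transposed case is identical.

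By (A.1), $\lambda$ is continuous. Thus if $z_n\to z$ and $\lambda(z)<1$, then under $z_n$, for large $n$ and all $m,L$,
$$\mathbb E\|\Pi_m\|^{s_n}\le C\rho^m,\qquad \mathbb EV_\infty^{s_n}\le C,\qquad\mathbb E(V_\infty-V_L)^{s_n}\le C\rho^L. \tag{A.3}$$
The last two bounds follow from the first by Minkowski's inequality or by subadditivity.

(ii) Splitting off $d$ factors at each end of the product gives
$$\mathbb EZ_{m+2d}^s\ge(\mathbb E\pi_*^s)^2\lambda^m. \tag{A.4}$$
If $\mathbb EV_\infty^s<\infty$, then $\mathbb EZ_m^s\to0$ by dominated convergence, so $\lambda<1$. The converse is (A.3). By $(C_T)$, $\lambda(s,\theta,G)<1$ therefore holds exactly for $s<s_0$, and $\lambda(z_0)=1$ by continuity.

For uniqueness, tilt the law of $(\xi_1,\dots,\xi_m)$ by $\|\Pi_m\|^{s_0}$. Given the other variables, $\xi_j$ then has a $G$-density proportional to $(u_1+u_2v^2)^{s_0}$ with $u_1,u_2\ge0$. Its conditional probability of lying in $[1,2]$ is thus at least $G([1,2])/\mathbb E(1\vee|\varepsilon|)^\kappa$. Hence the number of disjoint runs of $d$ consecutive values in $[1,2]$ tends to infinity in tilted probability.

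By Birkhoff's theorem, each such run contracts Hilbert's projective metric by a fixed factor, and the other matrices do not expand it. So the diameter of $\{\Pi_my/|\Pi_my|:y\in\Delta\}$ tends to zero in tilted probability. For continuous $\Phi\ge0$ on $\Delta$, put $t_m=\mathbb E\|\Pi_m\|^{s_0}\Phi(\Pi_m\iota/|\Pi_m\iota|)$. By iterating (2) and using (A.1), any solution $\mu$ satisfies
$$c_{z_0}t_m-o(1)\le\int\Phi\,d\mu\le t_m+o(1).$$
Any two solutions therefore satisfy $\mu\ge c_{z_0}\mu'$. If $\mu\neq\mu'$, take the largest $\delta<1$ with $\mu\ge\delta\mu'$. Then $(\mu-\delta\mu')/(1-\delta)$ is a solution, so it dominates $c_{z_0}\mu'$. This contradicts maximality. The same proof applies to $\mu^*$.

(iii) Every weak limit point of $\mu_z^*$ solves (2), so $\mu_z^*\to\mu^*$. Let $N_z=\iint(w\cdot y)^s\,d\mu_z^*\,d\mu$. Apply the equation for $\mu_z^*$ to $w\mapsto(w\cdot y)^s$, and the equation for $\mu$ to $y\mapsto(w\cdot y)^s|y|^{s_0-s}$. Subtraction gives the exact identity
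$$\begin{aligned}\lambda(z)-1=\int a_z\,d(\Gamma-G)+\frac1{N_z}\iint\Big\{&\mathbb E\big[(w\cdot A_\vartheta(\varepsilon) y)^s-(w\cdot A_\theta(\varepsilon) y)^s\big]\\&+\mathbb E\big[(w\cdot A_\theta(\varepsilon) y)^s\big(1-|A_\theta(\varepsilon) y|^{s_0-s}\big)\big]\Big\}\,d\mu_z^*\,d\mu .\end{aligned}$$
The two expectations have first order expansions in $\vartheta-\theta$ and $s-s_0$, uniformly in $(w,y)$, by domination with $C(1+|\varepsilon|)^{\bar\kappa}$. This gives (A.2), with
$$\dot\lambda=N_{z_0}^{-1}\iint\mathbb E\,\nabla_\vartheta(w\cdot A_\vartheta(\varepsilon)y)^{s_0}\big|_{\vartheta=\theta}\,d\mu^*d\mu. \tag{A.5}$$
Finally $\zeta>0$, because $\log\lambda$ is convex in $s$, negative below $s_0$ and zero at $s_0$. ∎

We mostly use (A.2) in the equivalent form
$$\lambda(z)-1=\frac\zeta{2\gamma^2}\Big\{\gamma+\int\varphi\,d\Gamma+\dot\gamma\cdot(\vartheta-\theta)-\frac1{2s}\Big\}+\int(a_z-a)\,d(\Gamma-G)+o(|\vartheta-\theta|+|s-s_0|). \tag{A.6}$$
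If $\Gamma=(1+\delta g)G$ with $g$ bounded and centred, the last integral is $o(\delta)$ by dominated convergence.

**Proposition 2.** *Write $\varepsilon_t(\vartheta)=\varepsilon_te^{\eta_t}$, where $\eta_t=\log\{\sigma_t/\widetilde\sigma_t(\vartheta)\}$.*

*(i) For each $K$, uniformly in $|\vartheta-\theta|\le K/\sqrt n$, the quantities $\max_{t\le n}|\eta_t|$, $\sum_{t\le n}\eta_t^2$ and $n^{-1/2}\sum_{t\le n}|\eta_t|(1+|\varepsilon_t|)^\kappa$ are $O_{\mathbb P}(1)$, and*
$$\frac1n\sum_{t=1}^n\varphi(\varepsilon_t(\vartheta))=\frac1n\sum_{t=1}^n\varphi(\varepsilon_t)-\mathbb E[\varepsilon\varphi'(\varepsilon)]\,\mathbb ED_0\cdot(\vartheta-\theta)+o_{\mathbb P}(n^{-1/2}). \tag{A.7}$$

*(ii) Let $\theta_n=\theta+O(n^{-1/2})$ be deterministic. Let $Q_n$ be the law of the sample under which the residuals $\varepsilon_t(\theta_n)$ are i.i.d. with law $G$. Then the true law is contiguous to $Q_n$.*

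**Proof of Proposition 2.** (i) We have $\sigma_t^2(\vartheta)=\sum_{j\ge0}T_j$, with $T_j=b_j(\alpha_0+\sum_i\alpha_iX^2_{t-j-i})$. Here the $b_j$ are the Taylor coefficients of $(1-\sum_i\beta_iu^i)^{-1}$, and $b_j\le C\rho^j$ near $\theta$. Each $T_j$ is a polynomial of degree at most $j+1$ in the GARCH coefficients, with non-negative coefficients. So the first two derivatives of $\log\sigma_t(\vartheta)$ are bounded by $C\sum_j(j+1)^2T_j/\sigma_t^2(\vartheta)$.

Now $T_j/\sigma_t^2(\vartheta)\le(T_j/\alpha_0)^\delta$ for any $\delta\in(0,1)$. For small $\delta$, the derivatives are therefore bounded near $\theta$ by a stationary predictable sequence $R_t$ with $\mathbb ER_t^4<\infty$. Also $|\sigma_t^2(\vartheta)-\widetilde\sigma_t^2(\vartheta)|\le\Xi\rho^t$, where $\Xi$ is an almost surely finite function of $(X_j)_{j\le0}$. Thus
$$|\eta_t+D_t\cdot(\vartheta-\theta)|\le R_t|\vartheta-\theta|^2+C\Xi\rho^t. \tag{A.8}$$
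The three bounds follow. The function $a$ is a mixture of functions $(u_1+u_2v^2)^{s_0}$ with bounded $u_1,u_2\ge0$. Hence the first two derivatives of $\varphi$ with respect to $\log|v|$ are bounded by $C(1+|v|)^\kappa$. Taylor's formula, (A.8) and the ergodic theorem give (A.7).

(ii) Adjoin the past $(X_j)_{j\le0}$, with the same law under both measures. The density of $Q_n$ is $\prod_t(1+W_t)^2$, where $(1+W_t)^2=e^{\eta_t}f(e^{\eta_t}\varepsilon_t)/f(\varepsilon_t)$. It suffices to show that its logarithm is bounded below in probability.

Write $\mathbb E_t$ and $\mathbb P_t$ for conditioning on the observations before time $t$. Since $I<\infty$, the scale family is differentiable in quadratic mean. This gives
$$\mathbb E_tW_t^2\le I\eta_t^2/4,\qquad \mathbb E_tW_t=-\tfrac12\mathbb E_tW_t^2,\qquad \mathbb P_t(W_t<-\tfrac12)=o(\eta_t^2)\ \text{ as }\eta_t\to0.$$
By (A.8), $\max_{m<t\le n}|\eta_t|\le o_{\mathbb P}(1)+C\Xi\rho^m$. By Lenglart's inequality, the probability that $W_t<-1/2$ for some $t>m$ is then arbitrarily small for large $m$ and $n$. Outside this event,
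$$\sum_{t>m}\log(1+W_t)\ge\sum_{t>m}(W_t-W_t^2)=O_{\mathbb P}(1),$$
again by Lenglart's inequality. The logarithms of the first $m$ factors are tight, because $f$ is continuous and positive. ∎

**Proof of Theorem 1.** For $v>0$, let $T(v)$, $T_n(v)$ and $\widehat T(v)$ be the masses of $\{u:|u|>v\}$ under $G$, the empirical law of the $\varepsilon_t$, and $\widehat G$. Fix $0<\delta<\min(2,\kappa)$ and put $w_s(v)=(v\wedge1)^\delta(v\vee1)^{2s}$. We first show that
$$\int_0^\infty w_{s_0}(v)\big\{|\widehat T-T_n|+|T_n-T|\big\}(v)\,\frac{dv}v=O_{\mathbb P}(r_n). \tag{A.9}$$
The first part is at most $Cn^{-1}\sum_t|\eta_t|e^{\kappa|\eta_t|}(1+|\varepsilon_t|)^\kappa$, which is $O_{\mathbb P}(n^{-1/2})$. For the second part, use $\mathbb E|T_n-T|\le\sqrt{T/n}$ below $n^{1/\nu}$, and $\mathbb E|T_n-T|\le2T$ above. Since $|v\varphi'(v)|\le Cw_{s_0}(v)$, integration by parts also gives $\Lambda_n=O_{\mathbb P}(r_n)$.

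Fix $\omega\in\mathbb R$, let $1/(2s_n)=\gamma+\omega r_n$, and put $z_n=(s_n,\widehat\theta,\widehat G)$. By (A.8), $z_n\to z_0$ in probability. For $s$ near $s_0$, the function $v\,\partial_v(u_1+u_2v^2)^s/w_s(v)$ extends continuously to $u_1,u_2\ge0$ and $v\in[0,\infty]$. Weak convergence of $\mu^*_{z_n}$ therefore gives
$$\sup_{v>0}\big|va_{z_n}'(v)/w_{s_n}(v)-va'(v)/w_{s_0}(v)\big|=o_{\mathbb P}(1).$$
For $v\le n^{2/\nu}$ we have $w_{s_n}/w_{s_0}\to1$ uniformly. Above $n^{2/\nu}$ there is no residual, with probability tending to one, and $T$ contributes $O(n^{2(\kappa/\nu-1)+o(1)})=o(r_n)$. Integration by parts and (A.9) now show that $\int(a_{z_n}-a)\,d(\widehat G-G)=o_{\mathbb P}(r_n)$. By (A.6) and (A.7),
$$\lambda(z_n)-1=\frac{\zeta}{2\gamma^2}(\Lambda_n-\omega r_n)+o_{\mathbb P}(r_n).$$
The function $s\mapsto\lambda^{1/s}$ is non-decreasing. So $\lambda(z_n)<1$ implies $\widehat\gamma\le\gamma+\omega r_n$, and $\lambda(z_n)>1$ implies $\widehat\gamma\ge\gamma+\omega r_n$. Letting $\omega$ range over a fine finite grid proves the theorem. ∎

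We now prepare the proof of Theorem 2. Assume $(C_p)$. Consider deterministic sequences
$$\theta_n=\theta+O(n^{-1/2}),\qquad x_n=x_pe^{\ell\tau_n}\ \text{ with }\ \ell\tau_n\to0.$$
Then $x_n\asymp p^{-\gamma}$. Let $L=\lceil K\ell\rceil$. We have $Lr_n\to0$, so (P) gives $V_L(\theta_n)/V_L(\theta)\to1$ uniformly in the $\xi_j$.

Apply (A.3) with $s=s_0/2$, and recall that $\ell\ge a_0\log n$. For $K$ large enough, along any sequence $(\theta_n,G_n)\to(\theta,G)$, the event
$$E_n=\{(1+\xi_0^2)(V_\infty-V_{\lfloor L/2\rfloor})>n^{-2}\}$$
eventually has probability at most $p/n$. For $L\le N\le\infty$ and $x>1/n$,
$$\mathbf 1\{\xi_0\sqrt{V_L}>x\}\le\mathbf 1\{\xi_0\sqrt{V_N}>x\}\le\mathbf 1\{\xi_0\sqrt{V_L}>x-1/n\}+\mathbf 1_{E_n}. \tag{A.10}$$
Replacing $x_n$ by $x_n-1/n$ changes $\tau_n$ by $o(1/n)$, which will be negligible.

Put $H=\mathbf 1\{\xi_0\sqrt{V_L(\theta_n)}>x_n\}$. For $\mathcal J\subset\{0,\dots,L\}$, let $H_{\mathcal J}(v)=\mathbb E[H\mid\xi_j=v_j,\ j\in\mathcal J]$, and define
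$$\varphi_n(v)=\frac\gamma{p\ell}\sum_{j=0}^L\{H_{\{j\}}(v)-\mathbb EH\}.$$

**Proposition 3.** *(i) We have $H_{\mathcal J}(v)\le pC^{|\mathcal J|+1}\prod_{j\in\mathcal J}(1+|v_j|)^\kappa$. In particular, $|\varphi_n(v)|\le C(1+|v|)^\kappa$.*

*(ii) We have $\mathbb EH/p=1+\kappa\ell\{\dot\gamma\cdot(\theta_n-\theta)-\tau_n+o(|\tau_n|+n^{-1/2})\}$.*

*(iii) We have $\varphi_n\to\varphi$ in $L^1(G)$, and also in $L^2(G)$ if $\nu>2\kappa$.*

**Proof of Proposition 3.** (i) Let $U=|\xi_0|\sqrt{V_L(\theta)}$. By $(C_T)$, $\mathbb P(U>y)\le Cy^{-\kappa}$ for all $y>0$. Let $U_1$ be $U$ with $\xi_j$ replaced by $1$ for $j\in\mathcal J$. Monotonicity in the $|\xi_j|$ gives
$$\mathbb P(U_1>y)\,\mathbb P(|\varepsilon|\ge1)^{|\mathcal J|}\le\mathbb P(U>y).$$
By (P), substituting $v_j$ for $1$ multiplies $U_1$ by at most $\prod_j(1\vee|v_j|)$. Take $y=x_n/\{2\prod_j(1\vee|v_j|)\}$.

(ii) Write $\varsigma=\sqrt{V_L(\theta_n)}$ and $k(v)=vf(v)$. We have $\mathbb EH=\mathbb E\,G((x_n/\varsigma,\infty))$. Its derivative in $\log x_n$ is $-\mathbb Ek(x_n/\varsigma)$, and its gradient in the parameter is $\mathbb E[k(x_n/\varsigma)\nabla\log\varsigma]$.

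By $(C_T)$ and the bound on $\mathbb P(E_n)$, the ratio $\mathbb P(\varsigma>yx_n)/\mathbb P(\sigma_0>x_p)$ tends to $y^{-\kappa}$ for each $y>0$, and is at most $Cy^{-\kappa}$. The function $y\mapsto k(1/y)$ is continuous, bounded and $O(y^\nu)$ at zero. Consequently
$$\mathbb Ek(x_n/\varsigma)\sim\kappa\,\mathbb E(\varepsilon_+^\kappa)\,\mathbb P(\sigma_0>x_p)\sim\kappa p,\qquad \mathbb E[k(x_n/\varsigma);\,\varsigma\le yx_n]\le Cpy^{\nu-\kappa}. \tag{A.11}$$

We claim that for all $y,\eta>0$ and every vector $e$,
$$\mathbb P\big(\varsigma>yx_n,\ e\cdot\nabla\log\varsigma>(e\cdot\dot\gamma+\eta)\ell\big)=o(p). \tag{A.12}$$
By (P), $\log V_L$ is convex in $\vartheta$. So on this event, for $\delta>0$,
$$\sqrt{V_\infty(\theta_n+\delta e)}\ge c\,p^{-\gamma-\delta(e\cdot\dot\gamma+\eta)}.$$
Define $s$ by $1/(2s)=\gamma+\delta(e\cdot\dot\gamma+\eta/2)$. By (A.6), $\lambda(s,\theta+\delta e,G)<1$ for small $\delta$. Markov's inequality and (A.3) then give (A.12).

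Since $|\nabla\log\varsigma|\le CL$, (A.11) and (A.12) show that the gradient equals $\kappa p\ell(\dot\gamma+o(1))$. These estimates hold for all admissible sequences $(\theta_n,x_n)$. At $(\theta,x_p)$, (A.10) and (A.11) give $\mathbb EH=p(1+O(1/n))$. The mean value theorem yields (ii).

(iii) Let $g_n$ be $\operatorname{sign}(\varphi_n-\varphi)$ minus its mean. Both $\varphi_n$ and $\varphi$ are centred, so
$$\|\varphi_n-\varphi\|_1=\int(\varphi_n-\varphi)g_n\,dG.$$
Passing to a subsequence, assume that $g_n\to g$ weakly* in $L^\infty(G)$. For $0<\delta\le1/4$, let $S_\delta$ be the expectation of $H$ when the $\xi_j$ have law $(1+\delta g_n)G$. Jensen's inequality and $\log(1+u)\ge u-u^2$ for $|u|\le1/2$ give
$$\log\frac{S_\delta}{\mathbb EH}=\log\mathbb E\Big[\prod_{j=0}^L(1+\delta g_n(\xi_j))\,\Big|\,H=1\Big]\ge\delta\kappa\ell\,\frac p{\mathbb EH}\int\varphi_ng_n\,dG-4\delta^2(L+1).$$
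Fix $\eta>0$ and define $s$ by $1/(2s)=\gamma+\delta(\int\varphi g\,dG+\eta)$. By (A.6), $\lambda(s,\theta,(1+\delta g)G)<1$ for small $\delta$. By (A.3), $S_\delta\le Cx_n^{-2s}$. Hence the left-hand side above is at most $\ell(1-2s\gamma)+O(1)$.

Dividing by $\delta\kappa\ell$ gives
$$\limsup_n\int\varphi_ng_n\,dG\le\int\varphi g\,dG+\eta+O(\delta).$$
Let $\delta\to0$, then $\eta\to0$. As $\int\varphi g_n\,dG\to\int\varphi g\,dG$, this proves convergence in $L^1$. Convergence in $L^2$ follows from the domination in (i). ∎

**Proposition 4.** *(i) If $\int(1+|v|)^\kappa\,d|G_n-G|=O(r_n)$, the expectation of $H$ under $G_n$ is*
$$\mathbb EH+\kappa p\ell\Big\{\int\varphi_n\,dG_n+o(r_n)\Big\}.$$

*(ii) Let $U_n$ be the average of $H$ evaluated at $(\varepsilon_{t_0},\dots,\varepsilon_{t_L})$, over all tuples of distinct indices in $\{1,\dots,n\}$. Then $n^{-1}\sum_t\varphi_n(\varepsilon_t)=O_{\mathbb P}(r_n)$ and*
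$$U_n=\mathbb EH+\kappa p\ell\Big\{\frac1n\sum_{t=1}^n\varphi_n(\varepsilon_t)+o_{\mathbb P}(r_n)\Big\}.$$

**Proof of Proposition 4.** For probability measures $\Gamma_0,\dots,\Gamma_L$,
$$\int H\,d\bigotimes_{j=0}^L\Gamma_j=\sum_{\mathcal J}\int H_{\mathcal J}\,d\bigotimes_{j\in\mathcal J}(\Gamma_j-G). \tag{A.13}$$
In both parts, the terms with $|\mathcal J|\le1$ are those displayed in the statement. For (i), take $\Gamma_j=G_n$. By Proposition 3(i), the other terms sum to at most $p\sum_{k\ge2}(CLr_n)^k=o(p\ell r_n)$.

For (ii), take for $\Gamma_j$ the point mass at $\varepsilon_{t_j}$ and average over the tuples. Condition on $\max_t|\varepsilon_t|\le Bn^{1/\nu}$, an event of probability at least $1-CB^{-\nu}$. The $\varepsilon_t$ are then i.i.d. with a law $G_B$ satisfying
$$\int(1+|v|)^\kappa\,d|G_B-G|\le Cr_n,\qquad\int(1+|v|)^{2\kappa}\,dG_B\le Cnr_n^2,$$
where $C$ now depends on $B$.

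Write $\Gamma_j-G=(\Gamma_j-G_B)+(G_B-G)$. A term with $|\mathcal J|=k$ splits into $2^k$ completely degenerate $U$-statistics, of orders $i\le k$. By Proposition 3(i), a kernel of order $i$ has $L^2$ norm at most $pC^{k+1}(\sqrt n\,r_n)^ir_n^{k-i}$. Summands with different index sets are orthogonal. So the second moment of the $U$-statistic is at most the squared norm of its kernel times
$$\frac{i!}{n(n-1)\cdots(n-i+1)}\le i!\,(2/n)^i.$$
Each term with $|\mathcal J|=k\geq1$ thus has $L^2$ norm at most $p(Cr_n)^k\sqrt{k!}$. There are at most $(L+1)^k/k!$ such terms. Those with $k=1$ contribute $O_{\mathbb P}(pLr_n)$, and all the others together contribute $O_{\mathbb P}(pL^2r_n^2)=o_{\mathbb P}(p\ell r_n)$. ∎

**Proof of Theorem 2.** Let $\widehat S(x;\vartheta_1,\vartheta_2)$ be defined as $\widehat S(x)$, but with recursion parameter $\vartheta_1$ and residuals $\varepsilon_t(\vartheta_2)$. For $x>0$ it is non-decreasing in each coordinate of $\vartheta_1$. It is non-increasing in each coordinate of $\vartheta_2$, since increasing $\vartheta_2$ shrinks the residuals without changing their signs.

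Take deterministic $\theta_n,\theta_n'=\theta+O(n^{-1/2})$. Under the law $Q_n$ associated with $\theta_n'$, the residuals are exactly i.i.d. Average (A.10), with $N=n-1$, over the permutations. The last term contributes $O_{\mathbb P}(p/n)$, and Propositions 3 and 4 apply to the other two.

Suppose that $\nu>2\kappa$, and take $\tau_n=\omega/\sqrt n$. By Proposition 3(iii) we may replace $\varphi_n$ by $\varphi$. Therefore, under $Q_n$,
$$\frac{\widehat S(x_n;\theta_n,\theta_n')-p}{\kappa p\ell}=\dot\gamma\cdot(\theta_n-\theta)+\frac1n\sum_{t=1}^n\varphi(\varepsilon_t(\theta_n'))-\frac\omega{\sqrt n}+o_{\mathbb P}(n^{-1/2}). \tag{A.14}$$
By Proposition 2(ii), this also holds under the true law.

We now combine Le Cam's discretisation device with monotonicity. Let $\theta^-\le\widehat\theta\le\theta^+$ be the extreme corners of the cell containing $\widehat\theta$ in the lattice $\theta+\delta n^{-1/2}\mathbb Z^{q_1+q_2+1}$. Then
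$$\widehat S(\cdot\,;\theta^-,\theta^+)\le\widehat S\le\widehat S(\cdot\,;\theta^+,\theta^-).$$
With arbitrarily high probability, $\sqrt n(\theta^\pm-\theta)$ lie in a fixed finite set, so (A.14) applies to both bounds. By (A.7), its right-hand side differs for each of them from $\Lambda_n-\omega/\sqrt n$ by at most $(C\delta+o_{\mathbb P}(1))/\sqrt n$. Letting $\delta\to0$ gives, for every $\omega$,
$$\frac{\sqrt n\,\{\widehat S(x_pe^{\ell\omega/\sqrt n})-p\}}{\kappa p\ell}=\sqrt n\,\Lambda_n-\omega+o_{\mathbb P}(1).$$
Since $\widehat S$ is monotone and $\sqrt n\Lambda_n$ is tight, a finite grid of values of $\omega$ gives $\log(\widehat x_p/x_p)=\ell\{\Lambda_n+o_{\mathbb P}(n^{-1/2})\}$.

If $\nu<2\kappa$, take $\tau_n=\pm\omega_nr_n$, where $\omega_n\to\infty$ and $\omega_nr_n\ell\to0$. The same steps give
$$\frac{\widehat S(x_n)-p}{\kappa p\ell r_n}=\mp\omega_n(1+o_{\mathbb P}(1))+O_{\mathbb P}(1).$$
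So $|\log(\widehat x_p/x_p)|\le\omega_nr_n\ell$ with probability tending to one, however slowly $\omega_n$ diverges. This means that $\log(\widehat x_p/x_p)=O_{\mathbb P}(r_n\ell)$. In both cases $r_n\ell\to0$, so the logarithm may be replaced by $\widehat x_p/x_p-1$. ∎

**Proof of Corollary 1.** Let $u$ have entry $1$ in the positions of $\alpha_0,\dots,\alpha_{q_1}$, and $0$ elsewhere. By homogeneity, $u\cdot D_t=1/2$, so $Ju=\mathbb ED_0/2$. Also $u\cdot\nabla_\vartheta A_\vartheta(v)=\frac12v\,\partial_vA_\vartheta(v)$, so (A.5) gives $u\cdot\dot\gamma=\frac12\mathbb E[\varepsilon\varphi'(\varepsilon)]$. Hence $u\cdot b=0$ and
$$b^\top J^{-1}\mathbb ED_0=0. \tag{A.15}$$
The variables $\varphi(\varepsilon_t)+b^\top J^{-1}D_t\chi(\varepsilon_t)$ are stationary ergodic martingale differences. By (A.15), their variance is $\mathcal{AV}(\chi)$. The martingale central limit theorem and Theorems 1 and 2 complete the proof. ∎

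**Proof of Theorem 3.** All our alternatives have $\theta_n=\theta+O(n^{-1/2})$ and $G_n=(1+g_n)G$, with density $f_n$. The functions $g_n$ are centred and satisfy $|g_n|\le1/2$, $|vg_n'(v)|\le C$ and $\int(1+|v|)^\kappa|g_n|\,dG=O(r_n)$. By (A.3), these models have stationary solutions for large $n$.

*Initial states.* As a function of the observations, the state satisfies
$$Y_{t+1}=A_{\theta_n}(0)Y_t+(\alpha_1,\dots,\alpha_d)^\top X_t^2+\alpha_0\iota,$$
and $\|A_{\theta_n}(0)^t\|\le C\rho^t$. Changing $Y_1$ from $y$ to $y'$, with first coordinates bounded away from zero, therefore changes $\log\sigma_t$ by at most $C\rho^t|y-y'|$. Since $\int|f_n+vf_n'|\le C$, sequential coupling shows that the law of the sample changes by at most $C|y-y'|$ in total variation.

By (A.3), the stationary law of $Y_1$ under the alternative converges weakly to the true one. Up to $o(1)$ in total variation, we may thus start each alternative from the true $Y_1$. We may also reveal the past to the statistician. If $\theta_n=\theta$, the likelihood ratio is then $\prod_t(1+g_n(\varepsilon_t))$. Its second moment is bounded when $\int g_n^2\,dG=O(1/n)$, which gives contiguity.

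*Quantiles.* Under $(C_p)$, for $\tau_n=O(r_n)$, (A.10) and Propositions 3 and 4(i) show that the tail of the alternative at $x_pe^{\ell\tau_n}$ equals
$$p\Big[1+\kappa\ell\Big\{\dot\gamma\cdot(\theta_n-\theta)+\int\varphi_ng_n\,dG-\tau_n+o(r_n)\Big\}\Big]. \tag{A.16}$$

(a) Put $B_*=b^\top J^{-1}b/I$. By (A.15), $h\cdot\mathbb ED_0=0$, so $\dot\gamma\cdot h=B_*$. By (A.16),
$$\frac{\sqrt n}\ell\log\frac{x_p^{\omega,g}}{x_p}\longrightarrow\omega\Big(B_*+\int\varphi g\,dG\Big). \tag{A.17}$$
The likelihood ratio is $\prod_t(1+W_t)^2$, with
$$(1+W_t)^2=e^{\eta_t}f_n(e^{\eta_t}\varepsilon_t)/f(\varepsilon_t).$$
Here $\eta_t$ is the logarithm of the ratio of the true to the alternative volatility. The argument for (A.8) applies with $o_{\mathbb P}(1)$ in place of $\Xi$, as both recursions start from $Y_1$. Hence $\sum_t(\eta_t+\omega h\cdot D_t/\sqrt n)^2\to0$ in probability.

Put $\mathcal S_t=(h\cdot D_t)\psi(\varepsilon_t)+g(\varepsilon_t)$, whose variance is $I_g=B_*+\int g^2dG$. Differentiability in quadratic mean gives
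$$\sum_t\mathbb E_t\Big(W_t-\frac{\omega\mathcal S_t}{2\sqrt n}\Big)^2=o_{\mathbb P}(1).$$
By Lenglart's inequality and the ergodic theorem, $\max_t|W_t|\to0$, and both $\sum W_t^2$ and $\sum\mathbb E_tW_t^2$ tend to $\omega^2I_g/4$ in probability. Since $\mathbb E_tW_t=-\mathbb E_tW_t^2/2$, the log-likelihood ratio is
$$\frac\omega{\sqrt n}\sum_{t=1}^n\mathcal S_t-\frac{\omega^2I_g}2+o_{\mathbb P}(1).$$
The family is thus locally asymptotically normal. In view of (A.17), the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) bounds the risk below by that of a centred normal variable with variance $(B_*+\int\varphi g\,dG)^2/I_g$. This tends to $\mathcal{AV}^*$ as $g\to\varphi$ in $L^2(G)$.

If $\chi=\psi/I$, the influence term of $\widehat x_p$ is $\varphi(\varepsilon_t)+(h\cdot D_t)\psi(\varepsilon_t)$. Its covariance with $\mathcal S_t$ is $B_*+\int\varphi g\,dG$. By Le Cam's third lemma and (A.17), the limit law of the normalised error is $\mathcal N(0,\mathcal{AV}^*)$ under every $(\omega,g)$. This gives equality.

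(b) Take a smooth non-zero function $0\le k\le1/2$ supported in $[1,2]$. For $\delta>0$, put
$$g_n(v)=\mathbb Ek\big(\varepsilon/(\delta n^{1/\nu})\big)-k\big(v/(\delta n^{1/\nu})\big). \tag{A.18}$$
With $\theta_n=\theta$, this defines a contiguous alternative. Take $\delta=1$. We claim that
$$\varphi_n(v)\ge cv^\kappa\qquad\text{for }n^{1/\nu}\le v\le2n^{1/\nu}.$$
Together with Proposition 3(i), the claim gives $-\int\varphi_ng_n\,dG\asymp r_n$, and (A.16) then proves (b).

Let $1\le j\le L/2$ and $\xi_j=v$. Then $V_L\ge Z_{j-1}\alpha_1v^2V'$, where $V'$ is an independent copy of $V_{\lfloor L/2\rfloor}$. By $(C_T)$ and the bound on $\mathbb P(E_n)$, we have $\mathbb P(V'>u)\ge cu^{-s_0}-p/n$ for $u\ge1$. Put $y=x_n^2/(\alpha_1v^2)$. Restricting to $\xi_0>1$, we obtain
$$H_{\{j\}}(v)\ge cy^{-s_0}\,\mathbb E[Z_{j-1}^{s_0};Z_{j-1}\le y]-p/n .$$
By (A.4), $\mathbb EZ_{j-1}^{s_0}\ge c$ for $j>2d$. For small $\eta>0$,
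$$\mathbb E[Z_{j-1}^{s_0};Z_{j-1}>y]\le y^{-\eta}\,\mathbb E\|\Pi_{j-1}\|^{s_0+\eta}\le y^{-\eta}C^j.$$
As $np=O(1)$, we have $\log y\ge2(\gamma-1/\nu)\ell-C$. So the last bound tends to zero uniformly in $j\le c'\ell$, for small $c'>0$. Since $y^{-s_0}\asymp pv^\kappa$, summation over these $j$ gives $\sum_jH_{\{j\}}(v)\ge cp\ell v^\kappa$. The centring term $(L+1)\mathbb EH=O(p\ell)$ is negligible, and the claim follows.

(c) Fix $T>0$, and let $1/(2s_n)=\gamma-Tr_n$ and $z_n=(s_n,\theta,G_n)$. We first choose a contiguous alternative with $\lambda(z_n)\le1$ for large $n$.

If $\nu>2\kappa$, take $g_n=-\omega g/\sqrt n$, with $g\in\mathcal G$, $\int\varphi g\,dG>0$ and $\omega$ large, and apply (A.6). If $\nu<2\kappa$, use (A.18). By (A.1), $a_{z_n}(v)\ge cv^\kappa$ for $v\ge1$. So (A.2) gives $\lambda(z_n)-1\le(CT-c\delta^{\kappa-\nu}+o(1))r_n$, and we take $\delta$ small.

Next we show that under this alternative, for large $n$,
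$$\mathbb P(X_0>x)\le Cx^{-2s_n}\qquad\text{for all }x>0, \tag{A.19}$$
with $C$ independent of $T$. Let $w_m=\Pi_m^\top\iota$, so that $V_\infty\le\alpha_0\sum_m|w_m|$. Since $\lambda(z_n)\le1$, the sequence $\int(w_m\cdot y)^{s_n}\mu_{z_n}(dy)$ is a supermartingale. By (A.1) it lies between $c|w_m|^{s_n}$ and $|w_m|^{s_n}$. The maximal inequality gives
$$\mathbb P\big(\sup_m|w_m|\ge u\big)\le Cu^{-s_n}.$$
For $i\in\mathbb Z$, let $N_i$ be the number of $m$ with $2^i\le|w_m|<2^{i+1}$. If $N_i>j$, then the product of the matrices following the first visit has norm above $1/2$ at some length of at least $j$. The Markov property and (A.3), with exponent $s_0/2$, give
$$\mathbb P(N_i>j)\le C2^{-is_n}\rho^j.$$
Let $k\in\mathbb Z$. If $\sup_m|w_m|<2^k$ and $N_i\le2^{(k-i)/2}$ for all $i<k$, then $V_\infty\le C2^k$. Therefore
$$\mathbb P(V_\infty>C2^k)\le C2^{-ks_n}\Big(1+\sum_{i\ge1}2^{is_n}\rho^{2^{i/2}}\Big)\le C2^{-ks_n}.$$
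Conditioning on $\xi_0$ gives (A.19).

It follows that $\log x_p^{(n)}\le(\gamma-Tr_n)\ell+C$, whereas $\log x_p=\gamma\ell+O(1)$. Since $\liminf r_n\ell>0$, a large enough $T$ proves (c). ∎

**Proof of Corollary 2.** The first statement follows from Theorem 2. For the second, suppose that $T_n/x_p\to1$ in probability under the true model. By contiguity this also holds under the alternative of Theorem 3(c), for which $x_p/x_p^{(n)}\ge2$. So $T_n/x_p^{(n)}$ does not tend to $1$ under that alternative. ∎
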